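\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^2}

\title{Odd cycles and stability of inscribable graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An inscribable graph is stable if it can still be inscribed after the
sphere is slightly deformed. Liu and Zhou proved that the truncated and
the rectified graph of a polyhedron whose vertices all have odd degree
are inscribable and stable.

We give a short proof of their theorems, in which stability follows from
the law of sines, a dimension count and Brouwer's fixed point theorem.
The same proof shows that every inscribable graph with an odd cycle is
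stable, even under $C^0$-small deformations.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

A graph is \emph{polyhedral} if it is the skeleton of a convex polyhedron
in $\R^3$, and \emph{inscribable} if the polyhedron can be chosen with
all its vertices on the unit sphere $\Sph$. Steiner \cite{Steiner} asked
in 1832 which polyhedral graphs are inscribable. Steinitz \cite{Steinitz}
showed that some are not, and Rivin gave the following complete answer
\cite{Rivin96}; see also \cite[Characterization $R$]{HRS}.

\begin{theorem}[Rivin]\label{Rivin}
A polyhedral graph is inscribable if and only if the edges of its dual
graph can be given weights such that:
\begin{itemize}
\item[$(W1)$] every weight lies in $(0,1/2)$;
\item[$(W2)$] the boundary of every face has total weight $1$;
\item[$(W3)$] every other simple cycle has total weight greater than $1$.
\end{itemize}
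\end{theorem}

Liu and Zhou \cite{LZ} asked what happens when the sphere is not exactly
round. An inscribable graph $G$ is called \emph{$C^k$-stable} if, for
every embedding $\varphi:\Sph\to\R^3$ sufficiently $C^k$-close to the
inclusion, $G$ is the skeleton of a convex polyhedron with all its
vertices on $\varphi(\Sph)$. Clearly $C^0$-stability implies
$C^k$-stability for every $k$. The difficulty is that faces with four or
more sides do not stay flat when their vertices are pushed onto the new
surface.

\medskip
Let $P=P(\mathcal V,\mathcal E,\mathcal F)$ be a convex polyhedron.
Cutting off a small neighbourhood of each vertex by a plane gives the
\textbf{truncated polyhedron} $P_\diamond$, with skeleton
$G(P_\diamond)$.

\begin{theorem}\label{Trunc}
If at least one vertex of $P$ has odd degree, then $G(P_\diamond)$ is
inscribable and $C^0$-stable.
\end{theorem}

The \textbf{rectified graph} $G_+(P)$ has vertex set $\mathcal E$, two
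edges of $P$ being joined when they are consecutive on a face.

\begin{theorem}\label{Rect}
For every $P$, the graph $G_+(P)$ is inscribable and $C^0$-stable.
\end{theorem}

These statements contain the two main theorems of \cite{LZ}, which assume
that all degrees are odd and give $C^1$-stability and $C^3$-stability
respectively. The proofs there use Teichm\"uller spaces of circle
packings on convex surfaces and of circle patterns, intersection numbers,
and the classification of compact, ideal and hyperideal hyperbolic
polyhedra. We keep only the ``if'' part of Theorem \ref{Rivin}, and use
it only to obtain one polyhedron inscribed in the round sphere. Both
stability assertions are then cases of the following theorem, which we
prove directly.

\begin{theorem}\label{Main}
Every inscribable graph containing an odd cycle is $C^0$-stable.
\end{theorem}

To prove it, we cut the faces of an inscribed polyhedron into triangles
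and slide the vertices along $\Sph$. To first order, the hyperbolic
dihedral angles can be changed in any way that preserves their sum at
each vertex. If the graph has an odd cycle, these sums can be restored
using the true edges alone. Hence the faces can be bent independently
along all their diagonals, and we can cancel the bending caused by
$\varphi$.

The ingredients have the following sources. The plan of deducing
stability from transversality on the round sphere is that of \cite{LZ},
where the odd degrees play a similar linear-algebraic role. Lemma
\ref{Triangle} is the computation behind the concavity of the volume of
an ideal tetrahedron, and Lemma \ref{Angles} is an infinitesimal form of
Rivin's parametrization of ideal polyhedra by their angles
\cite{Rivin94}; see also \cite{FG} and \cite[Section 5]{Schlenker}. The
link between odd cycles and independent sets of angles appears in work of
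David and Eynard on random Delaunay triangulations
\cite[Theorem 2.1]{DE}. Our contribution is to observe that these facts,
applied to the diagonals of the faces, give stability. We include their
proofs.

\medskip
Section \ref{Pre} contains two elementary lemmas. Section \ref{Proofs}
derives the three theorems from a transversality statement, which is
proved in Section \ref{Trans}.

\medskip
{\bf Notational Conventions.} The size of a finite set $A$ is $|A|$, and
$X^A$ is the set of families $(x_a)_{a\in A}$ of points of $X$. A dot
denotes the derivative along a smooth path at its initial point.

\section{Preliminaries}\label{Pre}

For a graph $G=(V,E)$, define the linear map
\[
\sigma_G:\R^E\to\R^V,\qquad \sigma_G(w)_v=\sum_{e\ni v}w_e .
\]

\begin{lemma}\label{Odd}
If $G$ is connected and contains an odd cycle, then $\sigma_G$ is onto.
\end{lemma}

\begin{proof}
A vector $\lambda\in\R^V$ orthogonal to the image satisfies
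$\lambda_u=-\lambda_v$ for every edge $uv$. So it vanishes on the odd
cycle, and by connectedness everywhere.
\end{proof}

\begin{lemma}\label{Triangle}
Let a non-degenerate Euclidean triangle, with angles
$\alpha_1,\alpha_2,\alpha_3$ and opposite side lengths
$\ell_1,\ell_2,\ell_3$, vary smoothly. Then
\[
\sum_{i=1}^3\dot\alpha_i\,\frac{\dot\ell_i}{\ell_i}\ \ge\ 0,
\]
with equality only if $\dot\alpha_1=\dot\alpha_2=\dot\alpha_3=0$.
\end{lemma}

\begin{proof}
Put $c_i=\cot\alpha_i$. The law of sines $\ell_i=2R\sin\alpha_i$ gives
$\dot\ell_i/\ell_i=\dot R/R+c_i\dot\alpha_i$. As
$\dot\alpha_1+\dot\alpha_2+\dot\alpha_3=0$, the sum equals
\[
\sum_{i=1}^3c_i\dot\alpha_i^2
=(c_1+c_3)\dot\alpha_1^2+2c_3\dot\alpha_1\dot\alpha_2
+(c_2+c_3)\dot\alpha_2^2 .
\]
This form in $(\dot\alpha_1,\dot\alpha_2)$ is positive definite, because
$c_1+c_3=\sin\alpha_2/(\sin\alpha_1\sin\alpha_3)>0$ and its determinant
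is $c_1c_2+c_2c_3+c_3c_1=1$.
\end{proof}

\section{Proof of the main theorems}\label{Proofs}

Let $Q$ be a convex polyhedron with skeleton $G=(V,E)$ and vertices
$q=(q_v)\in(\Sph)^V$. Fix $o\in V$. Triangulate each face by the
diagonals from one of its vertices, choosing the vertex $o$ whenever the
face contains it. Let $D$ be the set of these diagonals, and let
$T=(V,E\cup D)$ be the resulting triangulation of $\partial Q$.

For a diagonal $e=ab$ between triangles $abc$ and $abc'$, and for
$x\in(\R^3)^V$, put
\[
\Delta_e(x)=\det(x_b-x_a,\ x_c-x_a,\ x_{c'}-x_a).
\]
This vanishes exactly when the four points are coplanar. We obtain a map
$\Delta:(\R^3)^V\to\R^D$ with $\Delta(q)=0$.

\begin{proposition}\label{Sub}
If $G$ contains an odd cycle, then the restriction of $\Delta$ to
$(\Sph)^V$ is a submersion at $q$.
\end{proposition}

We prove this in Section \ref{Trans}, and first draw the consequences.

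\begin{proof}[\textbf{Proof of Theorem \ref{Main}}]
There is an open neighbourhood $U\subset(\R^3)^V$ of $q$ such that the
convex hull of every $x\in U$ with $\Delta(x)=0$ has skeleton $G$.
Indeed, for $x$ near $q$ the triangles are non-degenerate, so
$\Delta(x)=0$ puts the vertices of each face in a plane near the original
one. They still form a strictly convex polygon in the same cyclic order,
and all other vertices still lie strictly on one side of the plane, since
these are open conditions. Thus every face of $Q$ gives a face of the
hull. Each side of such a face is shared with another such face, so the
hull has no further faces.

By Proposition \ref{Sub} there are a closed ball $B\subset\R^D$, with
centre $0$ and radius $r>0$, and a continuous map
$s:B\to U\cap(\Sph)^V$ with $\Delta(s(y))=y$. Let $\varphi$ act on each
vertex separately. Since $B$ is compact, every $\varphi$ sufficiently
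$C^0$-close to the inclusion satisfies
\[
\varphi(s(y))\in U
\quad\text{and}\quad
\|y-\Delta(\varphi(s(y)))\|\le r
\qquad\text{for all }y\in B .
\]
By Brouwer's theorem, the map $y\mapsto y-\Delta(\varphi(s(y)))$ of $B$
into itself has a fixed point $y$. Then $x=\varphi(s(y))$ lies in $U$,
satisfies $\Delta(x)=0$, and consists of points of $\varphi(\Sph)$. Its
convex hull is the required polyhedron.
\end{proof}

By Theorems \ref{Rivin} and \ref{Main}, each of the other two theorems
needs only an odd cycle and a choice of weights. We use the fact that two
faces of $P$ meet in an edge, in a vertex, or not at all.

\begin{proof}[\textbf{Proof of Theorem \ref{Trunc}}]
Cutting off a vertex of odd degree creates an odd cycle.

The dual of $G(P_\diamond)$ has vertex set $\mathcal V\cup\mathcal F$.
It has an edge $vf$ when the vertex $v$ lies on the face $f$, and an edge
$fg$ when the faces $f,g$ share an edge. Give these the weights $3/10$
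and $2/5$ respectively. In a $3$-cycle $vfg$, the vertex $v$ is an end of
the edge $f\cap g$. So these cycles are exactly the face boundaries, and
they have weight $1$. Any other cycle has at least four edges, or
consists of three edges of weight $2/5$. In both cases its weight is at
least $6/5$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Rect}}]
The polyhedron $P$ has a triangular face or a vertex of degree $3$.
Otherwise $|\mathcal V|$ and $|\mathcal F|$ would both be at most
$|\mathcal E|/2$, contrary to Euler's formula. Hence $G_+(P)$ contains a
triangle.

The faces of $G_+(P)$ are polygons indexed by
$\mathcal V\cup\mathcal F$. Two of the same kind share at most a vertex,
while $v\in\mathcal V$ and $f\in\mathcal F$ share one edge if $v\in f$
and are disjoint otherwise. So $G_+(P)$ is $3$-connected and planar,
hence polyhedral by Steinitz's theorem \cite[Section 13.1]{Gr}, and its
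dual is the bipartite graph of incidences $v\in f$. Give every edge of
the dual the weight $1/4$. In a $4$-cycle $ufvg$, the faces $f,g$ share
two vertices $u,v$, so they meet in the edge $uv$. Thus the $4$-cycles
are exactly the face boundaries. Every other cycle has at least six
edges, and so has weight at least $3/2$.
\end{proof}

\section{Transversality and computation of angles}\label{Trans}

We keep the notation $Q,q,o,D,T$ of Section \ref{Proofs}. Fix a triangle
$opp'$ of $T$. Let $M$ be a small neighbourhood of $q$ in the manifold of
all $x\in(\Sph)^V$ that agree with $q$ at $o,p,p'$. Then
$\dim M=2|V|-6$. For $v\ne o$, let $z_v\in\R^2$ be the stereographic
projection of $x_v$ from $q_o$.

Call a triangle of $T$ \emph{finite} if it does not contain $o$. By our
choice of diagonals, the finite triangles tile the faces of $Q$ that do
not contain $o$. As $Q$ is convex, central projection from $q_o$ maps the
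union of these faces homeomorphically onto a polygon. So for $x=q$, and
hence for all $x\in M$, the finite triangles $abc$ give non-degenerate
plane triangles $z_az_bz_c$ which tile a polygon. The point $z_a$ is on
its boundary exactly when $oa$ is an edge of $T$.

For every finite triangle $abc$, write its angle at $z_a$ on the two
pairs $bc$ and $oa$, and treat its angles at $z_b$ and $z_c$ in the same
way. Let $\theta_e$ be the sum of the angles written on the edge $e$ of
$T$. This defines a smooth map $\theta:M\to\R^{E\cup D}$. (The $\theta_e$
are hyperbolic dihedral angles, but we do not need this.)

\begin{lemma}\label{Angles}
The differential $d\theta$ maps the tangent space of $M$ at $q$
isomorphically onto $\ker\sigma_T$.
\end{lemma}

\begin{proof}
A finite triangle $abc$ writes a total of $\pi$ on the pairs containing
$v$ if $v\in\{o,a,b,c\}$, and nothing otherwise. A pair $oa$ which is not
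an edge of $T$ receives the constant total $2\pi$, as $z_a$ is then an
interior vertex. So $\sigma_T\circ\theta$ is constant, and $d\theta$
takes values in $\ker\sigma_T$. Since $T$ has $3|V|-6$ edges and contains
a triangle, Lemma \ref{Odd} gives
\[
\dim\ker\sigma_T=2|V|-6=\dim M .
\]

It remains to prove injectivity. Take a path in $M$ starting at $q$ with
$\dot\theta=0$, and put $\ell_{ab}=\|z_a-z_b\|$. Then
\[
0=\sum_{e\not\ni o}\dot\theta_e\,\frac{\dot\ell_e}{\ell_e}
=\sum_{\text{finite triangles}}\ \sum_{i=1}^3
\dot\alpha_i\,\frac{\dot\ell_i}{\ell_i}\,.
\]
By Lemma \ref{Triangle}, every angle of every finite triangle has
derivative zero. A vertex of an oriented triangle is a smooth function of
the angles and the other two vertices. So if $\dot z$ vanishes at two
vertices of a finite triangle, it vanishes at the third. Starting from
the edge $pp'$ and passing from triangle to adjacent triangle, we get
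$\dot z=0$ everywhere.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{Sub}}]
All differentials are taken on $M$ at $q$. By Lemma \ref{Odd} applied to
$G$, any vector of $\R^D$ can be extended over $E$ to a vector of
$\ker\sigma_T$. So by Lemma \ref{Angles} the differentials $d\theta_e$,
$e\in D$, are linearly independent. It suffices to show that each
$d\Delta_e$ is a non-zero multiple of $d\theta_e$.

Let $e=ab\in D$ lie between the triangles $abc$ and $abc'$. If
$o\notin e$, both triangles are finite, and $\theta_e$ is the sum of
their angles at $z_c$ and $z_{c'}$. It equals $\pi$ exactly when
$z_a,z_b,z_c,z_{c'}$ lie on a circle. If $b=o$, say, then $\theta_e$ is
the interior angle of the polygon at $z_a$. It equals $\pi$ exactly when
$z_c,z_a,z_{c'}$ lie on a line. In both cases $\theta_e=\pi$ says that
$x_a,x_b,x_c,x_{c'}$ lie on a circle of $\Sph$, that is, $\Delta_e=0$.

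Thus $\Delta_e$ vanishes on the regular hypersurface $\{\theta_e=\pi\}$
through $q$, and $d\Delta_e$ is a multiple of $d\theta_e$. Finally, one
of the four vertices $a,b,c,c'$ is not among $o,p,p'$. Move it alone
along $\Sph$, transversally to the plane spanned by the other three. This
gives $\dot\Delta_e\ne0$, so the multiple is non-zero.
\end{proof}

\begin{remark}
The odd cycle in $G$ was used only to extend vectors from $D$ over $E$.
This step fails for bipartite graphs, such as $G(P_\diamond)$ when all
degrees of $P$ are even. That case is also outside the theorems of
\cite{LZ}, and we make no claim about it.
\end{remark}

\end{document}
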